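# A short proof of the Demailly–Lempert–Shiffman approximation theorem

Claude

*Autonomous unpublished manuscript*

**A.M.S. Classification:** 32E30, 32H02, 14P20

**Table of contents**

1. Introduction
2. Splittings, regular approximation and local inverses
3. Nash algebraic approximation by moving linear sections

References

## 1. Introduction

Holomorphic functions on a Runge domain are limits of polynomials. For maps into an algebraic manifold, regular maps are too scarce to play this role, and one has to admit branches of multivalued algebraic maps. Demailly, Lempert and Shiffman [DLS94] showed that these always suffice, and deduced that the Kobayashi pseudodistance of a quasi-projective variety is determined by its algebraic curves. We give a short proof of their theorem, interpolation included. It rests on Cartan's Theorem B, its algebraic counterpart, and the inverse function theorem.

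Varieties are complex, reduced and irreducible, while algebraic subsets may be reducible. Let $S$ be an affine variety, possibly singular, with ring of regular functions $\mathbb C[S]$. A *Runge domain* in $S$ is a Stein open set $\Omega$ such that $\mathbb C[S]$ is dense in $\mathcal O(\Omega)$. A holomorphic map from an open subset of $S$ to a quasi-projective variety $X$ is *Nash algebraic* if its graph lies in an algebraic subset of $S\times X$ of dimension $\dim S$.

**Theorem 1.1** ([DLS94, Theorem 1.1]). — *Let $\Omega$ be a Runge domain in an affine variety $S$, let $X$ be a quasi-projective manifold, and let $f:\Omega\to X$ be holomorphic. Let $A$ be a closed subscheme of $S$, possibly empty or nonreduced, and suppose that $f_{|A\cap\Omega}=\alpha_{|A\cap\Omega}$ for an algebraic morphism $\alpha:A\to X$. Then on each domain $\Omega_0\Subset\Omega$, the map $f$ is a uniform limit of Nash algebraic maps $f_\nu:\Omega_0\to X$ satisfying*
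$$f_{\nu|A\cap\Omega_0}=f_{|A\cap\Omega_0}.$$
*In particular, one can preserve the $k$-jets of $f$ at finitely many given points of $\Omega_0$.*

Restrictions to $A\cap\Omega$ are always taken in the sense of complex spaces, nilpotents included. For the last assertion, let $A$ be the union of the $k$-th infinitesimal neighborhoods of the given points. Its algebraic and analytic structure rings coincide, so $f_{|A}$ is automatically algebraic.

We call a function in $\mathcal O(\Omega)$ *algebraic on $A$* if it agrees on $A\cap\Omega$ with a regular function on $A$. Theorem 1.1 will follow from its linear case, $X=\mathbb C^m$, by means of the following factorization.

**Proposition 1.2.** — *For every quasi-projective manifold $X$ there are a quasi-projective manifold $Y$ and regular maps*
$$\mathbb C^m\xleftarrow{\ p\ }Y\xrightarrow{\ q\ }X,$$
*with $p$ a local biholomorphism, that have the following property. Every $f$ as in Theorem 1.1 can be written $f=q\circ g$, where $g:\Omega\to Y$ is holomorphic and the components of $p\circ g$ are algebraic on $A$.*

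The idea is as follows. Embed $X$ in a projective space. Through each point $f(z)$, pass a linear subspace of complementary dimension that is transverse to $X$ at $f(z)$, and write it as the kernel of a projector $M(z)$ depending holomorphically on $z$. A polynomial matrix close to $M(z)$ need not be a projector, but it has an *invariant* subspace close to $\ker M(z)$. This subspace meets $X$ at exactly one point near $f(z)$, and that point is $f_\nu(z)$.

For affine $X$, the theorem has a short proof by a Nash retraction onto $X$, given in the introduction of [DLS94]. The general case is considerably longer there. It passes to a smooth completion of $X$, extends $f$ using Siu's Stein neighborhood theorem, and enlarges the target so that the map lifts to an affine cone. Since the cone may be singular, retractions are then built in an auxiliary source space and are themselves approximated by Nash retractions. None of these steps is needed here. Lempert [Le95] later treated singular targets by means of general Néron desingularization, and Bilski and Parusiński [BP14] gave a geometric proof of his theorem for affine targets. Those arguments are designed for the harder singular problem.

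Several ingredients below have antecedents. Approximating a field of projectors by polynomial matrices, and recovering subspaces from the clustered eigenvalues, is an idea of Nash [Nh52]. Obtaining Nash maps from sections of étale maps goes back to Artin and Mazur [AM65]. Lemma 2.2 is due to Tancredi and Tognoli [TT89]; see also [DLS94, Lemma 2.2]. Our use of splittings is related to Jouanolou's affine bundles [Jo73], which have been applied to maps from Stein spaces in Oka theory (see [CW15, §3]). One could also lift $f$ to such a bundle and appeal to the affine case. That route requires an affine bundle over $X$ with affine total space, and then a Nash tubular neighborhood of that space. Here one tangent space computation, Lemma 3.1, replaces both constructions.

## 2. Splittings, regular approximation and local inverses

We keep the notation of Theorem 1.1. Besides elementary facts on Grassmannians and on dimension, we use the following two standard results.

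**(B)** On a Stein space, a surjection of coherent analytic sheaves is surjective on global sections. This is a consequence of Cartan's Theorem B [GR79].

**(B′)** On an affine scheme of finite type over $\mathbb C$, a surjection of coherent algebraic sheaves is surjective on global sections [Ha77, II.5.6].

**Lemma 2.1.** — *Let $u:E\to F$ be a surjective morphism of algebraic vector bundles on $X$. Then $f^*u$ has a holomorphic right inverse on $\Omega$ which agrees on $A\cap\Omega$ with an algebraic right inverse of $\alpha^*u$ on $A$.*

*Proof.* — We also write $u$ for its pull-backs. Composition with $u$ is a surjection of vector bundles $\operatorname{Hom}(F,E)\to\operatorname{Hom}(F,F)$. By (B) and (B′), $u$ therefore has a holomorphic right inverse $\sigma_0$ on $\Omega$ and an algebraic right inverse $\sigma_A$ on $A$. Since $f=\alpha$ on $A\cap\Omega$, we may view $\sigma_A$ as a section of $f^*\operatorname{Hom}(F,E)$ over $A\cap\Omega$. By (B), it extends to a holomorphic section $\sigma_1$ over $\Omega$. Put
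$$\sigma=\sigma_1+\sigma_0(1-u\sigma_1).$$
Then $u\sigma=1$. On $A\cap\Omega$ we have $1-u\sigma_1=0$, so $\sigma=\sigma_A$ there. ∎

**Lemma 2.2.** — *If $h\in\mathcal O(\Omega)$ is algebraic on $A$, then $h$ is a locally uniform limit of functions in $\mathbb C[S]$ that agree with $h$ on $A\cap\Omega$.*

*Proof.* — Let $P_1,\dots,P_r\in\mathbb C[S]$ generate the ideal of $A$, and let $\mathcal I\subset\mathcal O_\Omega$ be the analytic ideal sheaf that they generate. By hypothesis, $h-P_0$ is a section of $\mathcal I$ for some $P_0\in\mathbb C[S]$. Applying (B) to $\mathcal O_\Omega^r\to\mathcal I$, we get
$$h=P_0+\sum_{j=1}^r a_jP_j,\qquad a_j\in\mathcal O(\Omega).$$
Now approximate the $a_j$ by elements of $\mathbb C[S]$. ∎

The last lemma says that small translations of $\mathbb C^m$ lift through a local biholomorphism. We write $B_\varepsilon$ for the open ball of radius $\varepsilon$ about $0$ in $\mathbb C^m$.

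**Lemma 2.3.** — *Let $p:Y\to\mathbb C^m$ be a local biholomorphism and let $K\subset Y$ be compact. There exist an open set $U\supset K$, a number $\varepsilon>0$ and a holomorphic map $\Phi:U\times B_\varepsilon\to Y$ such that*
$$\Phi(y,0)=y,\qquad p(\Phi(y,v))=p(y)+v.\tag{2.1}$$

*Proof.* — The map $\theta(y,y')=(y,\,p(y')-p(y))$ is a local biholomorphism $Y\times Y\to Y\times\mathbb C^m$, and it is injective on the compact set $D=\{(y,y):y\in K\}$. Hence it is injective on an open neighborhood $N$ of $D$. Indeed, otherwise there would be sequences $a_k\ne b_k$ with $\theta(a_k)=\theta(b_k)$, converging to points of $D$. The two limits would coincide, contradicting local injectivity.

The open set $\theta(N)$ contains $K\times\{0\}$, and hence a product $U\times B_\varepsilon$ with $U\supset K$. Shrink $U$ so that $(y,y)\in N$ for all $y\in U$, and let $\Phi$ be the second component of $(\theta_{|N})^{-1}$. ∎

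## 3. Nash algebraic approximation by moving linear sections

We first reduce the theorem to the factorization.

*Proof of Theorem 1.1 (assuming Proposition 1.2).* — Write $f=q\circ g$ and put $M=p\circ g$. By Lemma 2.2, there are regular maps $M_\nu:S\to\mathbb C^m$ which converge to $M$ uniformly on $\overline\Omega_0$ and agree with $M$ on $A\cap\Omega$. Apply Lemma 2.3 to $K=g(\overline\Omega_0)$. For large $\nu$, we can define holomorphic maps on $\Omega_0$ by
$$g_\nu=\Phi(g,\,M_\nu-M),\qquad f_\nu=q\circ g_\nu.$$
By (2.1), we have $f=q\circ\Phi(g,0)$. Since $q\circ\Phi$ is uniformly continuous on $K\times\overline B_{\varepsilon/2}$, the maps $f_\nu$ converge to $f$ uniformly on $\Omega_0$. The maps $(g,M_\nu-M)$ and $(g,0)$ have the same restriction to the complex space $A\cap\Omega_0$, so the same is true of $f_\nu$ and $f$.

Again by (2.1), we have $p\circ g_\nu=M_\nu$. Thus the graph of $g_\nu$ lies in the algebraic set
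$$Z_\nu=\{(z,y)\in S\times Y:\ p(y)=M_\nu(z)\}.$$
The fibers of $p$ are discrete, so $\dim Z_\nu\le\dim S$. Let $G_\nu\subset S\times X$ be the Zariski closure of $(\mathrm{Id}\times q)(Z_\nu)$. It has dimension at most $\dim S$ and contains the graph of $f_\nu$, so its dimension is exactly $\dim S$. Hence $f_\nu$ is Nash algebraic. ∎

We now construct $Y$. Let $n=\dim X$, and embed $X$ as a locally closed submanifold of the space $\mathbb P(V)$ of lines in $V=\mathbb C^d$. For $x\in X$, let $L_x\subset V$ be the corresponding line. Let $\widehat T_x\subset V$ be the tangent space to the cone over $X$ at any nonzero point of $L_x$. These spaces form algebraic subbundles
$$L\subset\widehat T\subset V$$
of the trivial bundle on $X$, of ranks $1$ and $n+1$. Let $\mathrm{Gr}$ be the Grassmannian of subspaces of codimension $n$ in $V$, and set
$$W=\{(x,\Lambda,M)\in X\times\mathrm{Gr}\times\operatorname{End}V:\ L_x\subset\Lambda,\ \ M\Lambda\subset\Lambda\}.$$
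Define $p(x,\Lambda,M)=M$ and $q(x,\Lambda,M)=x$.

**Lemma 3.1.** — *The set $W$ is a quasi-projective manifold of dimension $d^2$. The differential of $p:W\to\operatorname{End}V$ is invertible at every point $(x,\Lambda,M)$ such that*
$$M^2=M,\qquad \ker M=\Lambda,\qquad \Lambda\cap\widehat T_x=L_x.\tag{3.1}$$

*Proof.* — The pairs $(x,\Lambda)$ with $L_x\subset\Lambda$ form the Grassmann bundle of subspaces of codimension $n$ in $V/L$. This is a manifold of dimension $n+n(d-1-n)=n(d-n)$. Over it, $W$ is the kernel of the surjective bundle map $\operatorname{End}V\to\operatorname{Hom}(\Lambda,V/\Lambda)$, whose target has rank $n(d-n)$. This proves the first assertion.

It now suffices to show that $dp$ is injective at a point satisfying (3.1). Let $(x_t,\Lambda_t,M_t)$ be a germ of holomorphic curve in $W$ through this point, and denote derivatives at $t=0$ by a dot. Assuming $\dot M=0$, we must show that $\dot\Lambda=0$ and $\dot x=0$.

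Let $v_t\in\Lambda_t$ depend holomorphically on $t$. The vector $M_tv_t$ lies in $\Lambda_t$ and vanishes at $t=0$. Dividing by $t$ and letting $t\to0$, we find $M\dot v\in\Lambda=\ker M$. Therefore $M\dot v=M^2\dot v=0$, that is,
$$\dot v\in\Lambda.\tag{3.2}$$
The tangent vector $\dot\Lambda\in\operatorname{Hom}(\Lambda,V/\Lambda)$ is the map $v_0\mapsto\dot v \bmod\Lambda$, so $\dot\Lambda=0$. Next, choose $v_t$ to span $L_{x_t}$. Then $\dot v\in\widehat T_x$, and (3.2) gives $\dot v\in\Lambda\cap\widehat T_x=L_x$. This means that $\dot x=0$. ∎

*Proof of Proposition 1.2.* — Let $Y\subset W$ be the Zariski open set on which $dp$ is invertible, and identify $\operatorname{End}V$ with $\mathbb C^m$, where $m=d^2$. Then $p:Y\to\mathbb C^m$ is a local biholomorphism.

Given $f$, apply Lemma 2.1 to the quotient maps
$$\pi:\widehat T\to\widehat T/L,\qquad \pi':V\to V/\widehat T.$$
Let $\sigma$ and $\sigma'$ be the resulting right inverses on $\Omega$; we omit $f^*$ from the notation. The map $1-\sigma'\pi'$ sends $V$ into $\widehat T$ and is the identity on $\widehat T$. Hence
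$$\rho=\pi\,(1-\sigma'\pi'):V\longrightarrow\widehat T/L$$
extends $\pi$. In particular, $\rho\sigma=1$ and $\ker\rho\cap\widehat T=L$. It follows that
$$M=\sigma\rho:\Omega\longrightarrow\operatorname{End}V$$
is a holomorphic family of projectors of rank $n$, with
$$\ker M(z)\cap\widehat T_{f(z)}=L_{f(z)}\qquad(z\in\Omega).$$
The entries of $M$ are algebraic on $A$. Indeed, the same formulas, applied to the algebraic right inverses of Lemma 2.1, define a matrix of regular functions on $A$ that agrees with $M$ on $A\cap\Omega$.

Since $\ker M$ is a holomorphic subbundle of the trivial bundle $V$ on $\Omega$, the map
$$g(z)=\big(f(z),\,\ker M(z),\,M(z)\big)$$
is holomorphic. Its values lie in $W$ and satisfy (3.1), so they lie in $Y$ by Lemma 3.1. Finally, $q\circ g=f$ and $p\circ g=M$. ∎

This completes the proof of Theorem 1.1.

**Remark 3.2.** — The construction bounds the number of branches of $f_\nu$ in terms of the embedding of $X$ alone: a generic fiber of $G_\nu\to S$ has at most $\binom dn\deg\overline X$ points, where $\overline X$ is the closure of $X$ in $\mathbb P(V)$.

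It suffices to prove this bound for the fibers of $p:Y\to\operatorname{End}V$. As $p$ is a local biholomorphism, distinct points of a fiber persist in nearby fibers, so we may assume that $M$ has $d$ distinct eigenvalues. Then $M$ has exactly $\binom dn$ invariant subspaces $\Lambda$ of codimension $n$. For each of them, any $x$ with $(x,\Lambda,M)\in Y$ is an isolated point of $\overline X\cap\mathbb P(\Lambda)$. By Bézout's theorem, there are at most $\deg\overline X$ such points.

**Remark 3.3.** — No smoothness of $S$ or $A$ was used. The smoothness of $X$ is what makes $\widehat T$ a vector bundle and $W$ a manifold, and the argument does not give Lempert's extension [Le95] to singular targets.
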